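\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Proj}{\mathsf{Proj}}
\DeclareMathOperator{\fgmod}{\mathsf{mod}}
\DeclareMathOperator{\stmod}{\mathsf{stmod}}
\DeclareMathOperator{\strel}{\mathsf{strel}}
\DeclareMathOperator{\stlat}{\mathsf{stlat}}
\DeclareMathOperator{\st}{\mathsf{st}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\vect}{\mathsf{vect}}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\newcommand{\p}{\mathfrak{p}}
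\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\VG}{\mathcal{V}_G}
\newcommand{\Nbar}{\overline{\mathbb{N}}}

\begin{document}

\title[Relative stable categories over commutative rings]{The prime spectra of relative stable module categories over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$ and a commutative ring $R$, we map the Balmer spectrum of the relative stable category of $RG$ onto an explicit space built from the ideals of $R$ and the cohomology of $G$. This map is a homeomorphism if and only if $R$ is arithmetical at the primes containing $|G|$, and this is also precisely when the spectrum classifies all thick tensor ideals. In particular, we determine the spectrum and the thick tensor ideals over $\mathbb{Z}$ and over every Pr\"ufer domain, answering a question of Baland, Chirvasitu and Stevenson. If $R$ has an ideal needing three generators locally at such a prime, then the spectrum has infinite Krull dimension.
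\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $G$ be a finite group. Over a field $k$, much of the modular representation theory of $G$ is recorded by the stable module category $\stmod kG$, which is tensor triangulated. Over a commutative ring $R$ the same construction meets two difficulties: projective $RG$-modules need not be injective, and $-\otimes_R-$ need not be exact. Both disappear if, following Higman \cite{Higman} and Brou\'e \cite{Broue}, one admits only those exact sequences that split over $R$. The finitely presented $RG$-modules then form a Frobenius category, whose projective objects are the summands of induced modules and are called \emph{weakly projective}. Its stable category $\strel RG$ is the \emph{relative stable category}. It is tensor triangulated, but in general it is not rigid.

Balmer \cite{Balmer05} attaches to an essentially small tensor triangulated category $\mathcal{K}$ its \emph{spectrum} $\Spc\mathcal{K}$. The points are the prime thick tensor ideals, and the supports $\supp(X)=\{\mathcal{P}\mid X\notin\mathcal{P}\}$ form a basis of closed sets. The radical thick tensor ideals correspond to the \emph{Thomason subsets} of the spectrum, that is, the unions of closed sets with quasi-compact complement. In this language, the theorem of Benson, Carlson and Rickard \cite{BCR} identifies $\Spc(\stmod kG)$ with $\VG(k)$, where we write
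\[
\VG(R)=\Proj H^*(G,R).
\]
Lau \cite{Lau} has extended this to every commutative ring for the subcategory of $\strel RG$ consisting of lattices; see also \cite{BBIKP}.

Much less is known about the whole of $\strel RG$. Benson, Iyengar and Krause \cite{BIK} raised the problem of classifying its thick tensor ideals. They showed that cohomology does not suffice when $R=\mathbb{Z}$, and Stevenson's appendix to their paper explains why the spectrum is disconnected. For $R$ of finite global dimension, Baland and Stevenson \cite{BS} proved that the spectrum maps with dense image to that of the singularity category. To our knowledge, the only complete computation beyond fields is that of Baland, Chirvasitu and Stevenson \cite{BCS}. If $S$ is a discrete valuation ring with uniformising parameter $t$ and residue field $k$, they prove that
\begin{equation}\label{eqn:bcs}
\Spc(\strel\,(S/t^n)G)\cong\coprod_{i=1}^n\VG(k).
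\end{equation}
They leave open the case of $S$ itself, even for $G$ of prime order.

Our aim is to find the general form of (\ref{eqn:bcs}) and the exact class of rings for which it holds. The $n$ copies should be thought of as indexed by the proper ideals of $S/t^n$. For any $R$, we therefore set
\[
\Lambda(R)=\{(\p,I)\mid \p\in\Spec R,\ I\text{ a proper ideal of }R_\p\}.
\]
We give this set the coarsest topology for which the projection to $\Spec R$ is continuous and each subset $Z(a)=\{(\p,I)\mid a/1\in I\}$, for $a\in R$, is open and closed. A \emph{chain ring} is a local ring whose ideals are totally ordered, and a ring is \emph{arithmetical} if its localisations at primes are chain rings. Dedekind domains, Pr\"ufer domains and their quotients are examples.

\begin{theorem}\label{thm:main}
For every commutative ring $R$ and every finite group $G$ there is a canonical continuous surjection
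\[
\rho\colon\Spc(\strel RG)\longrightarrow\Lambda(R)\times_{\Spec R}\VG(R)
\]
onto the fibre product of topological spaces. The following are equivalent.
\begin{enumerate}
\item The ring $R_\p$ is a chain ring for every prime $\p$ containing $|G|$.
\item The map $\rho$ is a homeomorphism.
\item The map $\rho$ has finite fibres.
\item Every thick tensor ideal of $\strel RG$ is radical.
\item No non-zero object $X$ of $\strel RG$ satisfies $X\otimes X=0$.
\end{enumerate}
When they hold, the thick tensor ideals of $\strel RG$ are in bijection with the Thomason subsets of $\Lambda(R)\times_{\Spec R}\VG(R)$.
\end{theorem}

No noetherian hypothesis is made. For $R=S/t^n$ the theorem gives (\ref{eqn:bcs}), and for the integers it gives
\[
\Spc(\strel\mathbb{Z}G)\cong\coprod_{p\,\mid\,|G|}\Nbar\times\VG(\mathbb{F}_p),
\]
where $\Nbar=\{1,2,\ldots,\infty\}$ is the one point compactification of the positive integers. Section \ref{sec:example} lists the thick tensor ideals in this case and answers the question from \cite{BCS}.

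One might hope that a product formula holds for all rings once $\Lambda(R)$ is replaced by a larger space. Our second theorem shows that it does not. Let $\mu(R_\p)$ be the supremum of the minimal numbers of generators of the finitely generated ideals of $R_\p$. By Nakayama's lemma, $R_\p$ is a chain ring if and only if $\mu(R_\p)\leq1$. For a finite group $H$, let $\stmod_Hk[H\times G]$ be the stable category of finite dimensional $k[H\times G]$-modules with respect to the $H$-split sequences, as in \cite{CPW}.

\begin{theorem}\label{thm:beyond}
Let $\p$ be a prime of $R$ whose residue field $k$ has characteristic $p>0$.
\begin{enumerate}
\item If $\mu(R_\p)\geq2$ and $G=C_p\times C_p$, then $\Aut(G)$ preserves, and acts non-trivially on, some fibre of the projection $\Spc(\strel RG)\to\VG(R)$.
\item If $\mu(R_\p)\geq3$ and $p$ divides $|G|$, then $\Spc(\strel RG)$ has infinite Krull dimension. Moreover, for every finite group $H$ it has a subspace that maps continuously onto $\Spc(\stmod_Hk[H\times G])$.
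\item If $\mu(R_\p)\geq3$ and $p$ is odd, then $\Aut(C_p)$ acts non-trivially on $\Spc(\strel RC_p)$, although it acts trivially on $\mathcal{V}_{C_p}(R)$.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:main} and part (1), a space $T$ admitting $\Aut(G)$-equivariant homeomorphisms $\Spc(\strel RG)\cong T\times_{\Spec R}\VG(R)$ over $\VG(R)$, for all $G$, exists if and only if $R_\p$ is a chain ring at every prime of positive residue characteristic. Parts (2) and (3) apply to the finite ring $\mathbb{F}_p[x,y]/(x,y)^3$. They also apply whenever $R$ is noetherian and $\p$ has height at least two, for instance to $\mathbb{Z}[x]$. We do not compute the spectrum when the conditions of Theorem \ref{thm:main} fail; Theorem \ref{thm:beyond} indicates what such a computation would have to contain.

The proofs use Lau's theorem as their cohomological input. The use of the idempotent modules $R/a$ to split the spectrum comes from the appendix to \cite{BIK}, and the equivalence in Section \ref{sec:monoidal} extends that of \cite[Section 5]{BCS}.

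\section{Notation and preliminary calculations}\label{sec:notation}
Throughout, $R$ is a commutative ring and $G$ is a finite group. We write $\fgmod R$ for the finitely presented modules, $\proj R$ for the finitely generated projective modules, and $R/a$ for $R/aR$. Angle brackets denote the thick tensor ideal generated by a collection of objects. A \emph{tensor functor} is an additive, strong symmetric monoidal functor.

We use the following facts from \cite[Sections 2--4]{Balmer05}. Spectra are $T_0$, and their quasi-compact open subsets are the complements of supports. An exact tensor functor induces a continuous map of spectra in the opposite direction, compatible with supports. All thick tensor ideals are radical if and only if $X\in\langle X\otimes X\rangle$ for all $X$. This holds in a rigid category, where $X$ is a summand of $X\otimes X^*\otimes X$. In that case $X\in\langle Y\rangle$ if and only if $\supp(X)\subseteq\supp(Y)$.

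It will be convenient to vary the coefficient category. Let $\mathcal{A}$ be an essentially small, idempotent complete, additive symmetric monoidal category. Consider the objects of $\mathcal{A}$ with an action of $G$, and call a sequence exact if it is split exact in $\mathcal{A}$. The arguments of \cite[Sections 2 and 5]{BIK} apply unchanged and show that this is a Frobenius category, whose stable category $\st_G\mathcal{A}$ is tensor triangulated. By Higman's criterion a morphism is stably zero if and only if it is a trace, so
\begin{equation}\label{eqn:tate}
\Hom_{\st_G\mathcal{A}}(X,Y)=\widehat{H}^0(G,\Hom_{\mathcal{A}}(X,Y)).
\end{equation}
An additive functor $\mathcal{A}\to\mathcal{B}$ induces an exact functor $\st_G\mathcal{A}\to\st_G\mathcal{B}$, which is monoidal or fully faithful if the original one is. We have $\strel RG=\st_G(\fgmod R)$. This contains the stable category of \emph{lattices}
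\[
\stlat RG=\st_G(\proj R)
\]
as a full rigid subcategory. Let $\pi\colon\VG(R)\to\Spec R$ be the structure map.

\begin{theorem}[{\cite[Theorem 1.3, Corollary 1.4 and Theorem 1.8]{Lau}}]\label{thm:lau}
Balmer's comparison map is a homeomorphism $\Spc(\stlat RG)\cong\VG(R)$, natural in $R$. Its composite with $\pi$ sends $\mathcal{P}$ to $\{r\in R\mid\cone(r)\notin\mathcal{P}\}$. If $B$ is a localisation of a quotient of $R$, then $\VG(B)\to\VG(R)$ is a homeomorphism onto $\pi^{-1}(\Spec B)$.
\end{theorem}

Lau states the last assertion for spectra of homogeneous primes. It restricts to $\Proj$ because the primes containing all elements of positive degree correspond on the two sides. In particular, the fibre of $\pi$ over a prime $\p$ with residue field $k$ is $\VG(k)$, which is non-empty precisely when $|G|\in\p$.

\begin{lemma}\label{lemma:liftlattice}
Let $B$ be a localisation of a quotient of $R$ and $L'$ a $BG$-lattice. There is an $RG$-lattice $L$ with $\langle L\otimes_RB\rangle=\langle L'\rangle$ in $\stlat BG$.
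\end{lemma}

\begin{proof}
The complement of $\supp(L')$ is a quasi-compact open subset of $\VG(B)$, and $\VG(B)$ is a subspace of $\VG(R)$. This complement is therefore the intersection of $\VG(B)$ with a quasi-compact open subset of $\VG(R)$. The latter is the complement of $\supp(L)$ for some lattice $L$. Thus $L\otimes_RB$ and $L'$ have the same support, and $\stlat BG$ is rigid.
\end{proof}

For $a\in R$, let $\varepsilon\colon(R/a)G\to R/a$ be the augmentation. Define $W_a$ by the $R$-split exact sequence
\[
0\longrightarrow W_a\longrightarrow R\oplus(R/a)G\longrightarrow R/a\longrightarrow0,
\]
where the surjection is $(r,z)\mapsto\bar r-\varepsilon(z)$. As an $R$-module, $W_a\cong R\oplus(R/a)^{|G|-1}$, and its formation commutes with base change. For every $X$ in $\strel RG$ we obtain a triangle
\begin{equation}\label{eqn:triangle}
X\otimes W_a\longrightarrow X\longrightarrow X/aX\longrightarrow.
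\end{equation}
Call an object \emph{basic} if it has the form $L\otimes R/a\otimes W_b$, with $L$ a lattice and $a,b\in R$. Taking $a=0$ and $b=1$ shows that lattices are basic.

\begin{lemma}\label{lemma:idempotents}
If $aX=0$ then $X\otimes W_a=0$ in $\strel RG$. The supports of $R/a$ and $W_a$ are complementary. Every finite direct sum $Y$ of basic objects lies in $\langle Y\otimes Y\rangle$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{eqn:triangle}). In particular $R/a\otimes W_a=0$, so the two supports are disjoint. They cover the spectrum by (\ref{eqn:triangle}) with $X=R$. Taking $X=W_a$ gives $W_a\otimes W_a\cong W_a$. Since also $R/a\otimes R/a\cong R/a$, and a lattice $L$ is a summand of $L\otimes L^*\otimes L$, the last claim holds for basic objects. It follows for their sums.
\end{proof}

Our last construction is the source of all the primes we shall exhibit. Let $B$ be a local $R$-algebra with residue field $K$, and let $M\in\fgmod R$. An $R$-linear map $\phi\colon M\to B$ induces a $K$-linear form $\bar\phi$ on $M\otimes_RK$. We set
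\[
F_B(M)=(M\otimes_RK)\Big/\bigcap_\phi\ker\bar\phi .
\]
Informally, $F_B(M)$ is the fibre of a maximal free summand of $M\otimes_RB$.

\begin{lemma}\label{lemma:freepart}
The functor $F_B\colon\fgmod R\to\fgmod K$ is a tensor functor, and the projection $M\otimes_RK\to F_B(M)$ is a monoidal natural transformation, invertible when $M$ is projective. Moreover, $F_B(R/a)$ is $K$ if $a=0$ in $B$, and is zero otherwise.
\end{lemma}

\begin{proof}
Functoriality and additivity are clear. If $\phi\colon M\otimes N\to B$ is linear, then so are the maps obtained by fixing one variable. Hence the projection onto $F_B(M\otimes N)$ factors through a natural surjection
\[
F_B(M)\otimes_KF_B(N)\longrightarrow F_B(M\otimes N).
\]
Given $\phi\colon M\to B$ and $\psi\colon N\to B$, the form $\bar\phi\otimes\bar\psi$ factors through the target. These forms span the dual of the source, so the surjection is injective. It is compatible with associativity, symmetry and units because it is induced by the corresponding isomorphism for $-\otimes_RK$. The statement on projectives reduces to $M=R$. Finally, a map $R/a\to B$ is an element of $B$ killed by $a$, and this can be a unit if and only if $a=0$ in $B$.
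\end{proof}

\section{Localisation and the comparison map}\label{sec:localisation}
For a prime $\p$ of $R$, let $\mathcal{J}_\p=\langle\cone(s)\mid s\in R\setminus\p\rangle\subseteq\strel RG$. Every finitely presented $R_\p G$-module is the localisation of a finitely presented $RG$-module, as one sees by clearing denominators in a presentation. By (\ref{eqn:tate}), the morphisms in $\strel R_\p G$ are the localisations of those in $\strel RG$. It follows from \cite[Theorem 3.6]{Balmer10}, which identifies such a localisation with a Verdier quotient, that
\begin{equation}\label{eqn:quotient}
\strel R_\p G\simeq(\strel RG)/\mathcal{J}_\p .
\end{equation}
This category is zero when $|G|\notin\p$, because $|G|$ annihilates Tate cohomology.

\begin{lemma}\label{lemma:localglobal}
Let $X,Y\in\strel RG$. Then $X_\p\in\langle Y_\p\rangle$ if and only if $X\in\langle Y,\mathcal{J}_\p\rangle$. If this holds for every prime $\p$, then $X\in\langle Y\rangle$.
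\end{lemma}

\begin{proof}
The first statement follows from (\ref{eqn:quotient}). For the second we work in the $R$-linear category $(\strel RG)/\langle Y\rangle$. The objects whose identity is killed by an element of $R\setminus\p$ form a thick tensor ideal. This ideal contains $\cone(s)$ for $s\notin\p$, since $s^2$ kills the identity of $\cone(s)$. It therefore contains $X$. So the annihilator of $\mathrm{id}_X$ lies in no prime of $R$, and $X$ vanishes in the quotient.
\end{proof}

We now define $\rho$. Let $\mathcal{P}$ be a prime of $\strel RG$. By Theorem \ref{thm:lau}, its intersection with $\stlat RG$ is a point $\q\in\VG(R)$. Put $\p=\pi(\q)$, so that $|G|\in\p$ and $\mathcal{J}_\p\subseteq\mathcal{P}$, and let
\[
I_0=\{a\in R\mid R/a\notin\mathcal{P}\}.
\]

\begin{lemma}
The set $I_0$ is the contraction of a unique proper ideal $I$ of $R_\p$.
\end{lemma}

\begin{proof}
Clearly $0\in I_0$ and $1\notin I_0$. Let $a,a'\in I_0$ and $c\in(a,a')$. Then $R/a\otimes R/a'\otimes R/c\cong R/a\otimes R/a'$ does not lie in $\mathcal{P}$, so $c\in I_0$. Thus $I_0$ is a proper ideal. If $s\notin\p$, then $R/sa$ and $R/a$ become isomorphic in (\ref{eqn:quotient}). Hence $sa\in I_0$ implies $a\in I_0$, and we may take $I=I_0R_\p$.
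\end{proof}

We set $\rho(\mathcal{P})=(\p,I,\q)$. This map is equivariant for $\Aut(G)$, acting trivially on $\Lambda(R)$. By construction and Lemma \ref{lemma:idempotents}, the support of a basic object is
\begin{equation}\label{eqn:basicsupport}
\supp(L\otimes R/a\otimes W_b)=\rho^{-1}\{(\p,I,\q)\mid\q\in\supp(L),\ a\in I,\ b\notin I\}.
\end{equation}

\begin{proposition}\label{prop:surjective}
The map $\rho$ is continuous and surjective. If $(\p,I,\q)$ is a point of the target and $k$ is the residue field of $\p$, then one preimage is the prime
\[
\mathcal{P}(\p,I,\q)=\{M\mid\q\notin\supp F_{R_\p/I}(M)\},
\]
where the support is taken in $\Spc(\stmod kG)=\VG(k)$.
\end{proposition}

\begin{proof}
The sets on the right of (\ref{eqn:basicsupport}) to which $\rho^{-1}$ is applied form a subbasis of closed sets for the fibre product. So $\rho$ is continuous. The functor $F_{R_\p/I}$ induces an exact tensor functor $\strel RG\to\stmod kG$, and $\mathcal{P}(\p,I,\q)$ is the preimage of the prime $\q$. By Lemma \ref{lemma:freepart}, this functor is base change on lattices. It sends $R/a$ to the unit if $a\in I$ and to zero otherwise. Hence $\rho(\mathcal{P}(\p,I,\q))=(\p,I,\q)$.
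\end{proof}

\section{A monoidal equivalence}\label{sec:monoidal}
Suppose for the moment that $R$ is local. Fix a non-zero element $b\in R$ and put $B=R/(0:b)$. Let $\mathcal{A}_b\subseteq\fgmod R$ consist of the summands of the modules $F\oplus N$ with $F$ free and $bN=0$. It is closed under tensor products, and we have a functor
\[
P\colon\mathcal{A}_b\longrightarrow\proj B,\qquad P(X)=bX.
\]
The rule $bx\otimes by\mapsto b(x\otimes y)$ gives a well defined map $bX\otimes_BbY\to b(X\otimes_RY)$. It is bijective if $X$ and $Y$ are free, and both sides vanish if either module is killed by $b$. So $P$ is a tensor functor. Let
\[
\mathcal{K}_b=\{X\in\st_G\mathcal{A}_b\mid X/bX\text{ is weakly projective}\}.
\]
This is the kernel of $-\otimes R/b$, and hence a thick tensor ideal of $\st_G\mathcal{A}_b$.

For $R=S/t^n$ and $b=t^{n-1}$, the next result is \cite[Theorem 5.4]{BCS}. Our construction of preimages is modelled on the quasi-inverse given there.

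\begin{theorem}\label{thm:equivalence}
The functor $P$ induces an equivalence of triangulated categories $\mathcal{K}_b\to\stlat BG$ that preserves tensor products.
\end{theorem}

\begin{proof}
For $X,Y\in\mathcal{K}_b$, consider the sequence of $G$-modules
\[
0\longrightarrow\Hom_R(X/bX,Y)\longrightarrow\Hom_R(X,Y)\stackrel{P}{\longrightarrow}\Hom_B(bX,bY)\longrightarrow0.
\]
It is plainly left exact. Surjectivity does not involve the action of $G$ and is an additive condition on $X$ and $Y$. It holds if both are free, and is vacuous if either is killed by $b$. So the sequence is exact.

The identity of $X/bX$ is a trace, hence so is the identity of $\Hom_R(X/bX,Y)$. The Tate cohomology of this module therefore vanishes in all degrees. The long exact sequence and (\ref{eqn:tate}) now show that $P$ is fully faithful on $\mathcal{K}_b$.

Let $L$ be a $BG$-lattice. Choose a surjection $(BG)^r\to L$ with kernel $\Omega$. Multiplication by $b$ identifies $(BG)^r$ with $b(RG)^r$, so we may regard $\Omega$ as a submodule of $(RG)^r$ and form
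\[
X=(RG)^r/\Omega.
\]
As $B$ is local, $(BG)^r$ has a $B$-basis, part of which is a basis of $\Omega$. This lifts to an $R$-basis of $(RG)^r$. Consequently $X$ is, as an $R$-module, a finite sum of copies of $R$ and $R/b$. Finally, $X/bX=((R/b)G)^r$ is weakly projective and $bX\cong L$.
\end{proof}

We return to an arbitrary commutative ring $R$.

\begin{proposition}\label{prop:generation}
Suppose that $R_\p$ is a chain ring. For every $X\in\strel RG$ there is a finite direct sum $Y$ of basic objects of $\strel RG$ such that $\langle X_\p\rangle=\langle Y_\p\rangle$.
\end{proposition}

\begin{proof}
A finitely presented module over a chain ring is a finite direct sum of quotients by principal ideals \cite[Theorem 1]{Warfield}. We may therefore choose $a_0,\ldots,a_n\in R$ with
\[
0=a_0R_\p\subsetneq a_1R_\p\subsetneq\cdots\subsetneq a_nR_\p=R_\p
\]
such that $X_\p$ is, as an $R_\p$-module, a sum of copies of the $R_\p/a_i$. Set $X_i=(X\otimes R/a_i\otimes W_{a_{i+1}})_\p$ for $0\leq i<n$. By (\ref{eqn:triangle}) there are triangles
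\[
X_i\longrightarrow X_\p/a_iX_\p\longrightarrow X_\p/a_{i+1}X_\p\longrightarrow,
\]
whence $\langle X_\p\rangle=\langle X_0,\ldots,X_{n-1}\rangle$.

Fix $i$. We apply Theorem \ref{thm:equivalence} to the local ring $R'=R_\p/a_i$ and its non-zero element $b=a_{i+1}$. The module $X_\p/a_iX_\p$ is a sum of copies of $R'$ and of modules $R'/a_j$ with $j>i$, and the latter are killed by $b$. It thus lies in $\mathcal{A}_b$, as does $W_b\otimes_RR'$. Since $W_b\otimes R/b=0$, we obtain $X_i\in\mathcal{K}_b$.

The ring $B=R'/(0:b)$ is a localisation of a quotient of $R$. Lemma \ref{lemma:liftlattice} provides an $RG$-lattice $L_i$ with $\langle L_i\otimes_RB\rangle=\langle PX_i\rangle$. Put
\[
Y_i=L_i\otimes R/a_i\otimes W_b.
\]
Then $(Y_i)_\p$ also lies in $\mathcal{K}_b$. Because $P(R'/b)=0$, applying $P$ to (\ref{eqn:triangle}) shows that $P((Y_i)_\p)\cong L_i\otimes_RB$ in $\stlat BG$. By Theorem \ref{thm:equivalence}, each of $X_i$ and $(Y_i)_\p$ lies in the thick subcategory generated by the tensor products of the other with objects of $\mathcal{K}_b$. Restriction along $R_\p\to R'$ is exact and preserves tensor products, so the two objects generate the same thick tensor ideal of $\strel R_\p G$. We take $Y=\bigoplus_iY_i$.
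\end{proof}

\begin{theorem}\label{thm:positive}
If $R_\p$ is a chain ring for every prime $\p$ containing $|G|$, then $\rho$ is a homeomorphism and every thick tensor ideal of $\strel RG$ is radical.
\end{theorem}

\begin{proof}
Let $\mathcal{P}$ be a prime with $\rho(\mathcal{P})=(\p,I,\q)$, and let $X\in\mathcal{P}$. Choose $Y$ as in Proposition \ref{prop:generation}. By Lemma \ref{lemma:localglobal} we have $Y\in\langle X,\mathcal{J}_\p\rangle\subseteq\mathcal{P}$, and there are $s_1,\ldots,s_l\notin\p$ such that $X\in\langle Y'\rangle$, where
\[
Y'=Y\oplus\cone(s_1)\oplus\cdots\oplus\cone(s_l).
\]
The cones are lattices, so $Y'$ is a sum of basic objects, and it belongs to $\mathcal{P}$. By (\ref{eqn:basicsupport}), the complement of $\supp(Y')$ is the preimage under $\rho$ of an open set. It contains $\mathcal{P}$ and is disjoint from $\supp(X)$. Thus the preimages of open sets form a basis for the topology of the spectrum. Since the spectrum is $T_0$, the map $\rho$ is an embedding. It is surjective by Proposition \ref{prop:surjective}.

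Now let $X$ be any object and $\p$ any prime of $R$. If $|G|\notin\p$ then $X_\p=0$. Otherwise, with $Y$ as in Proposition \ref{prop:generation}, Lemma \ref{lemma:idempotents} gives
\[
X_\p\in\langle Y_\p\rangle=\langle Y_\p\otimes Y_\p\rangle=\langle X_\p\otimes X_\p\rangle.
\]
Hence $X\in\langle X\otimes X\rangle$ by Lemma \ref{lemma:localglobal}.
\end{proof}

\section{Ideals with several generators}\label{sec:converse}
In this section $\p$ is a prime with $\mu(R_\p)\geq2$. We write $\m$ for the maximal ideal of $R_\p$ and $k$ for its residue field. If $1\leq m<\mu(R_\p)$, then we can choose $a_0,\ldots,a_m\in R$ that minimally generate an ideal $J\subseteq\m$ of $R_\p$. Given such a choice, we put
\[
A=R_\p/\m J\qquad\text{and}\qquad V=J/\m J\subseteq A.
\]
The ideal $V$ is a $k$-vector space with basis $a_0,\ldots,a_m$.

We start with a module of Kronecker type, like those used in \cite{Warfield} to produce indecomposable modules that are not cyclic.

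\begin{proposition}\label{prop:nilpotent}
If $|G|\in\p$, then $\strel RG$ has a non-zero object $X$ with $X\otimes X=0$.
\end{proposition}

\begin{proof}
Take $m=1$ and write $a=a_0$, $b=a_1$. Let
\[
N=(Re\oplus Rf)/(af,\ be,\ ae-bf)
\]
with trivial action, and let $X=N\otimes W_a$. We have $af=0$ and $ae\otimes e=bf\otimes e=f\otimes be=0$. So $a$ kills $N\otimes N$, and $X\otimes X=0$ by Lemma \ref{lemma:idempotents}.

Suppose that $X=0$. By (\ref{eqn:triangle}), the projection $q\colon N\to N/aN$ is a stable isomorphism. As the action is trivial, this gives $R$-linear maps $\sigma$ and $h$ with $\mathrm{id}_N-\sigma q=|G|h$. Evaluating at $ae$ yields $ae=|G|a\,h(e)$. Since $|G|a=0$ in $A$, the element $ae$ vanishes in $N\otimes_RA$. But the relations of $N\otimes_RA$ form the $k$-span of $af$, $be$ and $ae-bf$ in $Ve\oplus Vf$, and this does not contain $ae$.
\end{proof}

Next we construct many primes in a single fibre of $\rho$. Let $Y$ be either the spectrum of a Pr\"ufer domain containing $k$, or a regular integral projective curve over $k$. Write $\vect Y$ for its category of vector bundles. We need two standard properties of $Y$: torsion-free quasi-coherent sheaves of finite type are vector bundles, and every vector bundle has a twist by a line bundle that is generated by finitely many global sections. We assume that the function field
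\[
K=k(u_1,\ldots,u_d),\qquad d\geq1,
\]
of $Y$ is finitely generated, and we set $u_0=1$. The $u_l$ need not be algebraically independent.

\begin{theorem}\label{thm:embedding}
Suppose that $\mu(R_\p)\geq3$, or that $\mu(R_\p)\geq2$ and $d=1$. There is a tensor functor $\Phi\colon\fgmod R\to\vect Y$ which agrees with $-\otimes_R\mathcal{O}_Y$ on $\proj R$, sends each $R/a$ to $0$ or $\mathcal{O}_Y$, and induces for every $G$ an $\Aut(G)$-equivariant topological embedding
\[
\Spc(\st_G(\vect Y))\hookrightarrow\Spc(\strel RG).
\]
\end{theorem}

The functor will be an integral form of $F_B$ for a suitable local algebra $B$. We first choose an integer $m$, a finite dimensional local $K$-algebra $D$ with residue field $K$, elements $\xi_0=1,\xi_1,\ldots,\xi_m$ of $D$, and monomials $\nu_0,\ldots,\nu_d$ of degree at most $d$ in $\xi_1,\ldots,\xi_m$, such that
\begin{equation}\label{eqn:monomials}
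\nu_0\neq0\qquad\text{and}\qquad\nu_l=u_l\nu_0\quad\text{for all }l.
\end{equation}
If $d=1$, take $m=1$, $D=K$, $\xi_1=u_1$, $\nu_0=1$ and $\nu_1=\xi_1$. If $d>1$, take $m=2$ and
\[
D=K[x,y]\big/\big((x,y)^{d+1}+(x^{d-l}y^l-u_lx^d\mid1\leq l\leq d)\big),
\]
with $\xi_1=x$, $\xi_2=y$ and $\nu_l=x^{d-l}y^l$. In both cases $D$ is a quotient of $K[x,y]/(x,y)^{d+1}$. By hypothesis $m<\mu(R_\p)$, so we may choose $a_0,\ldots,a_m$, $A$ and $V$ as above.

By \cite[Tag 03C3]{Stacks} there is a flat local $A$-algebra $\widetilde A$ with $\widetilde A/\m\widetilde A=K$. Let $C=\widetilde A[x,y]/(x,y)^{d+1}$, and write $c\mapsto\bar c$ for the surjection $C\to C/\m C\to D$. Flatness gives $VC\cong V\otimes_kC/\m C$. There is therefore a $C$-linear map
\[
\theta\colon VC\longrightarrow D,\qquad\sum a_ic_i\longmapsto\sum\xi_i\bar c_i.
\]
We define $B=C/\ker\theta$. This is a local $A$-algebra with residue field $K$. It surjects onto $D$, and for $\beta_0,\ldots,\beta_m\in B$ we have
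\begin{equation}\label{eqn:relations}
\sum a_i\beta_i=0\ \text{ in }B\quad\Longleftrightarrow\quad\sum\xi_i\bar\beta_i=0\ \text{ in }D.
\end{equation}

For $M\in\fgmod R$, let $\Phi(M)$ be the image of $M\otimes_R\mathcal{O}_Y$ in the constant sheaf $F_B(M)$. It is torsion-free of finite type, so it is a vector bundle with generic fibre $F_B(M)$. The bundle $\Phi(M)\otimes\Phi(N)$ embeds in its generic fibre, which is $F_B(M\otimes N)$ by Lemma \ref{lemma:freepart}, and its image is $\Phi(M\otimes N)$. Thus $\Phi$ is a tensor functor. Its values on projective modules and on the $R/a$ are given by the same lemma.

\begin{lemma}\label{lemma:twist}
For every vector bundle $\mathcal{E}$ on $Y$ with an action of $G$, there are a finitely presented $RG$-module $M$ and a line bundle $\mathcal{L}$, with trivial action, such that $\Phi(M)\cong\mathcal{L}\otimes\mathcal{E}$ equivariantly.
\end{lemma}

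\begin{proof}
After twisting, we may assume that $\mathcal{E}$ is generated by a finite dimensional $G$-stable $k$-space $E_0$ of global sections. We view $E_0$ inside the generic fibre $E$. Let $U\subseteq K$ be the $k$-span of $u_0,\ldots,u_d$, and put $E_j=U^jE_0\subseteq E$. By clearing denominators, we can choose $n\geq1$ such that the kernel of $K\otimes_kE_0\to E$ is spanned by elements of $U^n\otimes_kE_0$. This choice has the following consequence.
\begin{itemize}
\item[$(*)$] If $\psi\colon E_n\to K$ is $k$-linear and $\psi(u_le)=u_l\psi(e)$ for all $l$ and all $e\in E_{n-1}$, then $\psi$ extends to a $K$-linear form on $E$.
\end{itemize}
Indeed, induction gives $\psi(fe)=f\psi(e)$ for $f\in U^n$ and $e\in E_0$. So the form $f\otimes e\mapsto f\psi(e)$ on $K\otimes_kE_0$ descends to $E$, where it agrees with $\psi$ on $E_n$.

Regard $E$ as a subspace of $D\otimes_KE$. Let $E'\subseteq D\otimes_KE$ be the sum of the $k$-spaces $\nu E_n$, where $\nu$ runs over the monomials of degree at most $d$ in $\xi_1,\ldots,\xi_m$. Choose a surjection of $kG$-modules $\tau\colon(kG)^r\to E'$, and set
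\[
Q=\Big\{\sum a_i\otimes z_i\ \Big|\ \sum\xi_i\tau(z_i)=0\Big\}\subseteq V\otimes_k(kG)^r=V(AG)^r.
\]
This is a finitely generated $AG$-submodule of $(AG)^r$. Lifting its generators and clearing denominators, we find a finitely presented $RG$-module $M$ with $M\otimes_RA\cong(AG)^r/Q$. In particular $M\otimes_Rk=(kG)^r$.

We compute $F_B(M)$. An $A$-linear map $(AG)^r\to B$ induces a $k$-linear map $(kG)^r\to D$, and every $k$-linear map arises in this way. By (\ref{eqn:relations}), the first map kills $Q$ if and only if the second has the form $\phi\tau$, where $\phi\colon E'\to D$ is $k$-linear and satisfies
\begin{equation}\label{eqn:compatible}
\sum\xi_i\phi(e_i)=0\quad\text{whenever }e_0,\ldots,e_m\in E'\text{ and }\sum\xi_ie_i=0.
\end{equation}
Here the factorisation through $\tau$ comes from the elements $a_0\otimes z\in Q$ with $z\in\ker\tau$.

Write $\res$ for the reduction maps $D\to K$ and $D\otimes_KE\to E$. We claim that the maps $\res\circ\,\phi$, for $\phi$ satisfying (\ref{eqn:compatible}), are exactly the maps $\lambda\circ\res$ with $\lambda\in\Hom_K(E,K)$. Given $\lambda$, the restriction of $D\otimes\lambda$ to $E'$ is a suitable $\phi$. Conversely, let $\phi$ satisfy (\ref{eqn:compatible}). Induction on the degree shows that
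\begin{equation}\label{eqn:linear}
\phi(\nu e)=\nu\phi(e)\qquad\text{for }e\in E_n\text{ and }\deg\nu\leq d.
\end{equation}
For $e\in E_{n-1}$ we have $\nu_le=\nu_0(u_le)$. So (\ref{eqn:monomials}) and (\ref{eqn:linear}) give
\[
\nu_0\big(u_l\phi(e)-\phi(u_le)\big)=0.
\]
As $\nu_0\neq0$, the second factor lies in the maximal ideal of $D$. By $(*)$, the restriction of $\res\circ\,\phi$ to $E_n$ extends to a $K$-linear form $\lambda$ on $E$. Then $\res\circ\,\phi=\lambda\circ\res$ on all of $E'$ by (\ref{eqn:linear}), proving the claim.

The claim identifies the projection $M\otimes_RK\to F_B(M)$ with the equivariant surjection $(KG)^r\to E$ induced by $\res\circ\,\tau$. Hence $\Phi(M)$ is the subsheaf of $E$ generated by $\res(E')=\overline{U}^dU^nE_0$, where $\overline{U}$ is the $k$-span of the elements $\res(\xi_i)$. The finite dimensional space $\overline{U}^dU^n\subseteq K$ generates a line bundle $\mathcal{L}$, and $\Phi(M)=\mathcal{L}\mathcal{E}\cong\mathcal{L}\otimes\mathcal{E}$.
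\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
Tensoring with an invertible object does not change supports. By Lemma \ref{lemma:twist}, every support in $\Spc(\st_G(\vect Y))$ is therefore the preimage of a support in $\Spc(\strel RG)$. The source is $T_0$, so the map is an embedding. It is equivariant because $\Phi$ is defined on $\fgmod R$, without reference to $G$.
\end{proof}

\begin{corollary}\label{cor:fibre}
In the situation of Theorem \ref{thm:embedding}, suppose that $Y=\Spec O$ and $|G|\in\p$. Then $\Spec O$ embeds in a fibre of $\rho$.
\end{corollary}

\begin{proof}
Let $p$ be the characteristic of $k$, and choose a subgroup $C_p\leq G$. We have $H^*(C_p,O)=H^*(C_p,\mathbb{F}_p)\otimes O$, so $\mathcal{V}_{C_p}(O)\cong\Spec O$. By Theorem \ref{thm:lau}, restriction to $C_p$ induces a continuous section $\Spec O\to\Spc(\stlat OG)$ of $\pi$, and such a section is an embedding. Composing with the map of Theorem \ref{thm:embedding}, we get an embedding of $\Spec O$ in $\Spc(\strel RG)$. It is induced by a functor $\strel RG\to\stlat OC_p$. On lattices this functor factors through $\stmod kC_p$, whose spectrum is a point, and it sends each $R/a$ to zero or to the unit. So $\rho$ is constant on the image.
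\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\rho$ is a continuous surjection by Proposition \ref{prop:surjective}. Theorem \ref{thm:positive} shows that (1) implies (2) and (4), and these trivially imply (3) and (5), respectively. If (1) fails, then $\mu(R_\p)\geq2$ for some prime $\p$ containing $|G|$. In this case (5) fails by Proposition \ref{prop:nilpotent}, and (3) fails by Corollary \ref{cor:fibre} with $O=k[u]$. The final statement follows from (2), (4) and \cite[Theorem 4.10]{Balmer05}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:beyond}]
(1) Apply Theorem \ref{thm:embedding} to $Y=\Spec K$, where $K=k(u)$ with $u$ transcendental. We obtain an equivariant embedding of $\VG(K)=\Proj K[\zeta_1,\zeta_2]$ in $\Spc(\strel RG)$, compatible with the maps to $\VG(R)$. The point $(\zeta_2-u\zeta_1)$ lies over the generic point of $\VG(k)$, which is fixed by $\Aut(G)=\mathrm{GL}_2(\mathbb{F}_p)$. However, it is moved by the automorphism that fixes $\zeta_1$ and sends $\zeta_2$ to $\zeta_1+\zeta_2$.

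(2) For each $d$, the rational function field $k(u_1,\ldots,u_d)$ has a valuation ring of Krull dimension $d$ containing $k$, given by the lexicographic order on monomials. Corollary \ref{cor:fibre} shows that the spectrum has infinite dimension.

Let $H$ be a finite group. By \cite[Proposition 15]{Serre}, $H$ acts freely on some smooth connected projective curve over $\overline{\mathbb{F}}_p$. The curve and the action are defined over a finite field. We thus obtain a smooth, geometrically connected projective curve $\widetilde Y$ with a free action of $H$ over a finite extension $k'$ of $k$. Put $Y=\widetilde Y/H$. By \'etale descent, $\vect Y$ is the category of $H$-equivariant bundles on $\widetilde Y$. So $W\mapsto W\otimes_k\mathcal{O}_{\widetilde Y}$ defines a tensor functor $\fgmod kH\to\vect Y$. Since $H^0(\widetilde Y,\mathcal{O}_{\widetilde Y})=k'$, its effect on morphisms is extension of scalars from $k$ to $k'$. By (\ref{eqn:tate}), the induced functor
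\[
\stmod_Hk[H\times G]=\st_G(\fgmod kH)\longrightarrow\st_G(\vect Y)
\]
is faithful. An exact tensor functor with rigid source that detects tensor nilpotence of morphisms is surjective on spectra \cite[Theorem 1.3]{Balmer18}. Together with Theorem \ref{thm:embedding}, this gives continuous $\Aut(G)$-equivariant maps
\begin{equation}\label{eqn:span}
\Spc(\stmod_Hk[H\times G])\twoheadleftarrow\Spc(\st_G(\vect Y))\hookrightarrow\Spc(\strel RG).
\end{equation}

(3) Take $G=H=C_p$ and $1\neq\alpha\in\Aut(G)$. Let $T$ be the permutation module of $H\times G$ on the cosets of the diagonal subgroup, and let $T^\alpha$ be its twist by $\alpha$. The point stabilisers of the two permutation bases intersect trivially, so $T\otimes T^\alpha$ is free. Hence $T$ and $T^\alpha$ have disjoint supports in $\Spc(\stmod_Hk[H\times G])$. The group $G$ acts trivially on $\Hom_{kH}(T,T)\cong kH$, so $T\neq0$ by (\ref{eqn:tate}). By rigidity its support is non-empty. Thus $\alpha$ acts non-trivially on the left hand space in (\ref{eqn:span}), and therefore on the right hand one. It acts trivially on $\mathcal{V}_{C_p}(R)$ because the map $\pi$ is injective for $C_p$.
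\end{proof}

\section{An example: Dedekind domains}\label{sec:example}
Let $R$ be a Dedekind domain in which $|G|\neq0$. For a maximal ideal $\p$ and a finitely generated $RG$-module $M$, consider the $(R/\p)G$-modules
\[
M_{\p,n}=\p^{n-1}M/\p^nM\quad(1\leq n<\infty),\qquad M_{\p,\infty}=(M/\text{torsion})\otimes_RR/\p.
\]
We have $M_{\p,n}\cong M_{\p,\infty}$ for all large $n$.

\begin{corollary}\label{cor:dedekind}
There is a homeomorphism
\[
\Spc(\strel RG)\cong\coprod_{\p\ni|G|}\Nbar\times\VG(R/\p),
\]
under which $\supp(M)$ meets $\{n\}\times\VG(R/\p)$ in the support variety of $M_{\p,n}$. The thick tensor ideals of $\strel RG$ correspond bijectively to the families
\[
(\Sigma_{\p,n}\mid\p\ni|G|,\ n\in\Nbar)
\]
of specialisation closed subsets $\Sigma_{\p,n}\subseteq\VG(R/\p)$ such that each point of $\Sigma_{\p,\infty}$ lies in $\Sigma_{\p,n}$ for all large $n$. The ideal attached to such a family consists of the modules $M$ with $\supp(M_{\p,n})\subseteq\Sigma_{\p,n}$ for all $\p$ and $n$.
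\end{corollary}

\begin{proof}
Only finitely many primes contain $|G|$, and they are maximal. So $\VG(R)$ is the disjoint union of the spaces $\VG(R/\p)$. The proper ideals of $R_\p$ are the $\p^nR_\p$ with $n\in\Nbar$, where $\p^\infty=0$. The traces of the sets $Z(a)$ on this fibre of $\Lambda(R)$ are the finite initial segments and the whole fibre. Hence the fibre carries the topology of $\Nbar$, and Theorem \ref{thm:main} gives the homeomorphism.

Let $t$ generate $\p R_\p$. For finite $n$, multiplication by $t^{n-1}$ induces a natural isomorphism $F_{R/\p^n}(M)\cong M_{\p,n}$, as one checks on cyclic $R_\p$-modules. Similarly $F_{R_\p}(M)\cong M_{\p,\infty}$. Proposition \ref{prop:surjective} now gives the supports.

Any union of supports is a family of the stated kind, because $M_{\p,n}\cong M_{\p,\infty}$ for large $n$. Conversely, such a family is a union of sets $\{n\}\times Z$ and $[n,\infty]\times Z$, with $n$ finite and $Z$ closed. These sets are closed, and they have quasi-compact complements since $\VG(R/\p)$ is noetherian. So the families are exactly the Thomason subsets.
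\end{proof}

In particular, a finitely generated $\mathbb{Z}G$-module $M$ lies in $\langle N\rangle$ if and only if, for every prime $p$ and every $n\geq1$, the support variety of $p^{n-1}M/p^nM$ is contained in that of $p^{n-1}N/p^nN$.

We finish with the case singled out at the end of \cite{BCS}. Let $S$ be a discrete valuation ring with uniformising parameter $t$, residue field $k$ of characteristic $p$, and fraction field $K$. Consider the following subcategories of $\strel SC_p$, for $1\leq n<\infty$:
\begin{align*}
\mathcal{P}_n&=\{M\mid t^{n-1}M/t^nM\text{ is projective over }kC_p\},\\
\mathcal{P}_\infty&=\{M\mid(M/\text{torsion})\otimes_Sk\text{ is projective over }kC_p\},\\
\mathcal{P}_\eta&=\{M\mid M\otimes_SK\text{ is projective over }KC_p\}.
\end{align*}

\begin{corollary}
If $K$ has characteristic zero, then $\Spc(\strel SC_p)=\{\mathcal{P}_n\mid n\in\Nbar\}$ is homeomorphic to $\Nbar$. If $K$ has characteristic $p$, then the spectrum consists of this copy of $\Nbar$ and one further point $\mathcal{P}_\eta$, which is open and has closure $\{\mathcal{P}_\eta,\mathcal{P}_\infty\}$. In both cases, base change identifies $\Spc(\strel\,(S/t^n)C_p)$ with $\{\mathcal{P}_1,\ldots,\mathcal{P}_n\}$.
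\end{corollary}

\begin{proof}
The first case is Corollary \ref{cor:dedekind}. In the second case $\mathcal{V}_{C_p}(S)\cong\Spec S$, so the spectrum is $\Lambda(S)$ by Theorem \ref{thm:main}. This space consists of the closed fibre $\Nbar$ and the open point $\eta=(0,0)$. The point $\eta$ lies in $Z(a)$ only for $a=0$, and the same is true of $\infty$. Hence every neighbourhood of $\infty$ contains $\eta$. Each finite point $n$ is open, being equal to $Z(t^n)\setminus Z(t^{n-1})$. The primes are identified by Proposition \ref{prop:surjective}. The last statement holds because $F_{S/t^i}$ factors through base change to $S/t^n$ for $i\leq n$.
\end{proof}

\end{document}
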